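\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[A direct approach to basic quasi-Hopf algebras]
{A direct approach to basic quasi-Hopf algebras of dimension $n^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{g}, Gelaki attached to each primitive root of unity $q$ of order
$n^2$ a basic\footnote{That is, all of its simple modules have dimension $1$.}
quasi-Hopf algebra $A(q)$ of dimension $n^3$, extending the $8$-dimensional
examples of \cite{eg}. His first main theorem says that $A(q)$ exists and is
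not twist equivalent to a Hopf algebra. His second says that the $A(q)$ are
pairwise distinct and that, under a coprimality condition, they are the only
radically graded quasi-Hopf algebras of rank $1$ over $k[\Z/n\Z]$.

This paper derives both theorems from one short computation. The coproduct of
a generator of degree $1$ is described by two functions $u,v$ on
$(\Z/n\Z)^2$, and quasi-coassociativity amounts to three scalar equations.
After the generator is rescaled, $v(i,j)$ is forced to be the value
$\Phi(i,j,1)$ of the associator. One equation is then the pentagon axiom,
another says that $u(i,j)$ does not depend on $i$, and the last says that $u$
is a geometric progression. Read in one direction this constructs $A(q)$, and
read in the other it classifies. The parameter is recovered as the twist
invariant $q=u(0,1)/v(1,0)$. Beyond the formalism of twists and radical
filtrations, we quote only the $q$-binomial formula and the uniqueness of the
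antipode.

The earlier proofs known to us pass through auxiliary structures. In
\cite{g}, $A(q)$ is cut out of a twist of the Taft algebra \cite{t} of
dimension $n^4$. The classification there uses the representation theory of a
further algebra $B(Q)$ of dimension $n^3$, and then the quotients of the Taft
algebra. The twisting method is extended in \cite{eg2,a}. Dual objects are
obtained in \cite{agp} by de-equivariantization and Tannakian reconstruction,
and in \cite{abm} by bosonization of quantum lines. The closest work is that
of Huang, Liu and Ye \cite{hly}, who construct and classify a larger family of
dual objects. They use a Gabriel type theorem, the description of Majid
bimodules by projective representations, and a formula for quantum shuffle
products of paths. Our Lemma \ref{solve} is the counterpart of their Lemmas
3.4 and 3.5, and our use of the $q$-binomial formula is the one familiar from
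Taft algebras. Our contribution is a proof which needs none of these auxiliary
structures.

Two points in the statements of \cite{g} need care. The distinguished element
$\alpha$ is printed there as $a^{-1}$, but the axioms force $\alpha=a$, as in
\cite[Theorem 2.1]{eg2}. Also, the construction works in any characteristic
prime to $n$, but the classification is true only in characteristic $0$. See
Remarks \ref{same} and \ref{charp}.

\section{Preliminaries}

In a quasi-Hopf algebra $(H,\Delta,\varepsilon,\Phi,S,\alpha,\beta)$ over a
field $k$ \cite{d}, one requires the counit and pentagon axioms together with
\begin{gather}
(\id\ot\Delta)\Delta(h)\,\Phi=\Phi\,(\Delta\ot\id)\Delta(h),\label{coass}\\
\sum S(h_1)\alpha h_2=\varepsilon(h)\alpha,\qquad
\sum h_1\beta S(h_2)=\varepsilon(h)\beta,\label{ant1}\\
\sum\Phi^1\beta S(\Phi^2)\alpha\Phi^3=1=
\sum S(\bar\Phi^1)\alpha\bar\Phi^2\beta S(\bar\Phi^3),\label{ant2}
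\end{gather}
where $\bar\Phi=\Phi^{-1}$. It suffices to check (\ref{coass}) and
(\ref{ant1}) on generators. By \cite[Proposition 1.1]{d}, the quasi-bialgebra
structure determines $(S,\alpha,\beta)$ up to replacing it by
$(tS(\cdot)t^{-1},t\alpha,\beta t^{-1})$ with $t$ invertible. As in \cite{g}
we use this freedom to make $\beta=1$. An isomorphism of quasi-bialgebras then
respects the antipodes automatically.

Fix $n\ge2$ and let $G:=\Z/n\Z$. Let $R$ be the Hopf algebra of functions
$G\to k$, with primitive idempotents $e_i$. We write elements of $R^{\ot m}$
as functions of $m$ variables $i,j,\dots$, so that
$$\Delta(f)(i,j)=f(i+j),\qquad\varepsilon(f)=f(0),\qquad S(f)(i)=f(-i).$$
An associator on $R$ is a function $\Phi:G^3\to k^*$ which equals $1$ when an
argument is $0$ and satisfies the pentagon axiom
\begin{equation}\label{pent}
\Phi(j,l,m)\,\Phi(i,j+l,m)\,\Phi(i,j,l)=\Phi(i,j,l+m)\,\Phi(i+j,l,m).
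\end{equation}
A twist on $R$ is a function $K:G^2\to k^*$ with $K(i,0)=K(0,j)=1$. It
conjugates the coproduct by $K$ and multiplies $\Phi$ by
$$dK(i,j,l):=\frac{K(j,l)\,K(i,j+l)}{K(i+j,l)\,K(i,j)}.$$
The product $\prod_{j\in G}dK(1,j,1)$ telescopes to $1$, so
$\nu(\Phi):=\prod_{j\in G}\Phi(1,j,1)$ is unchanged by twisting.

Let $j'\in\{0,\dots,n-1\}$ represent $j$ modulo $n$, and let
$c(j,l):=(j'+l'-(j+l)')/n\in\{0,1\}$ be the carry. Note that
\begin{equation}\label{carry}
c(j,l)+c(j+l,m)=\frac{j'+l'+m'-(j+l+m)'}{n}
\quad\text{is symmetric in }j,l,m.
\end{equation}
Hence for every $Q\in k$ with $Q^n=1$ the function
$$\Phi_Q(i,j,l):=Q^{-i\,c(j,l)}$$
is an associator. Since $c(j,1)\neq0$ only for $j=-1$, we have
$\nu(\Phi_Q)=Q^{-1}$.

Finally, we recall the $q$-binomial formula at a root of unity
\cite[Section IV.2]{k}: if $XY=qYX$ and $q$ has order $N$, then
$(X+Y)^N=X^N+Y^N$.

\section{The main results}

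\subsection{}
Let $Q\in k$ be a root of unity of order $n$, and let $\Phi:=\Phi_Q$. The
function $a(i):=Q^i$ is grouplike and identifies $R$ with $k[\Z/n\Z]$.

Consider a graded algebra generated by $R$ in degree $0$ and by an element $x$
of degree $1$ such that $e_{i+1}x=xe_i\ne0$ for all $i$. Thus moving a
function to the right past $x$ adds $1$ to its argument. A coproduct which
preserves degrees and extends that of $R$ has the form
\begin{equation}\label{uv}
\Delta(x)=X+Y,\qquad X=(x\ot1)\,u,\qquad Y=(1\ot x)\,v,
\end{equation}
for unique functions $u,v$ on $G^2$. The counit axiom says that
$u(i,0)=v(0,j)=1$. Axiom (\ref{coass}) holds on $R$, and for $h=x$ its
coefficients at $x\ot1\ot1$, $1\ot x\ot1$ and $1\ot1\ot x$ are
\begin{align}
u(i,j+l)\,\Phi(i,j,l)&=\Phi(i+1,j,l)\,u(i,j)\,u(i+j,l),\label{c1}\\
u(j,l)\,v(i,j+l)\,\Phi(i,j,l)&=\Phi(i,j+1,l)\,v(i,j)\,u(i+j,l),\label{c2}\\
v(j,l)\,v(i,j+l)\,\Phi(i,j,l)&=\Phi(i,j,l+1)\,v(i+j,l).\label{c3}
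\end{align}

\begin{lemma}\label{solve}
The solutions of (\ref{c1})--(\ref{c3}) with $u(i,0)=v(i,0)=1$ for all $i$
are exactly
\begin{equation}\label{sol}
u(i,j)=q^{j'},\qquad v(i,j)=\Phi(i,j,1),\qquad\text{where }q\in k,\ q^n=Q.
\end{equation}
\end{lemma}

\begin{proof}
At $l=0$, equation (\ref{c3}) reads $v(i,j)=\Phi(i,j,1)$. Conversely, for this
$v$, equation (\ref{c3}) is the pentagon (\ref{pent}) with $m=1$.

By (\ref{carry}), this $v$ satisfies
$v(i,j+l)\Phi(i,j,l)=\Phi(i,j+1,l)v(i,j)$. So (\ref{c2}) says that
$u(j,l)=u(i+j,l)$, that is, $u(i,j)=b(j)$ for a function $b$ with $b(0)=1$.

Now (\ref{c1}) says that $b(j)b(l)=Q^{c(j,l)}b(j+l)$. Taking $l=1$ gives
$b(j)=q^{j'}$ and $q^n=Q$, where $q:=b(1)$. Conversely, such a $b$ is a
solution by the definition of $c$.
\end{proof}

Every $q$ with $q^n=Q$ has order $n^2$, because $q^{n^2/p}=Q^{n/p}\ne1$ for
each prime $p$ dividing $n$. With $b(j):=q^{j'}$, the coproduct given by
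(\ref{sol}) is
\begin{equation}\label{deltax}
\Delta(x)=x\ot b+1\ot(1-e_0)x+a^{-1}\ot e_0x.
\end{equation}

\begin{lemma}\label{power}
For $u,v$ as in (\ref{sol}) we have
$$XY=qYX\qquad\text{and}\qquad(X+Y)^{n^2}=x^{n^2}\ot1+1\ot x^{n^2}.$$
\end{lemma}

\begin{proof}
We have $XY=(x\ot x)\,u(i,j+1)v(i,j)$ and $YX=(x\ot x)\,u(i,j)v(i+1,j)$. The
first claim follows, since
$$u(i,j+1)=qQ^{-c(j,1)}u(i,j),\qquad v(i+1,j)=Q^{-c(j,1)}v(i,j).$$
Next, $X^n=x^n\ot b^n=x^n\ot a$ and
$Y^n=(1\ot x^n)\prod_{l\in G}v(i,l)=a^{-1}\ot x^n$. As $a^n=1$, the
$q$-binomial formula gives the second claim.
\end{proof}

Let $A(q)$ be the algebra generated by $R$ and $x$ with the relations
$e_{i+1}x=xe_i$ and $x^{n^2}=0$. Equivalently, it is given by $a^n=1$,
$ax=Qxa$, $x^{n^2}=0$. We can now prove the first theorem of \cite{g}.

\begin{theorem}\label{main}
Let $q\in k$ be a root of unity of order $n^2$, and let $Q=q^n$. The coproduct
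(\ref{deltax}), the associator $\Phi_Q$, and
$$\varepsilon(x)=0,\qquad S(x)=-Qxb^{-1},\qquad\alpha=a,\qquad\beta=1$$
extend the structure maps of $R$ and make $A(q)$ a basic quasi-Hopf algebra of
dimension $n^3$. It is not twist equivalent to a Hopf algebra.
\end{theorem}

\begin{proof}
The algebra $A(q)$ is a truncated skew polynomial ring over $R$, with basis
$x^me_i$, $0\le m<n^2$, $i\in G$. The ideal $(x)$ is nilpotent with quotient
$R$, so $A(q)$ is basic.

Moving $f(i+j)$ past $X$ or $Y$ gives $f(i+j+1)$, and $(X+Y)^{n^2}=0$ by Lemma
\ref{power}. So $\Delta$ is a well defined algebra map. It is counital, and it
satisfies (\ref{coass}) by Lemma \ref{solve}.

Since $S(x)e_{-i-1}=e_{-i}S(x)$ and $S(x)^{n^2}=0$, the map $S$ is a well
defined antihomomorphism. It is onto, hence bijective. The axioms (\ref{ant1})
hold on $R$. For $h=x$, by (\ref{deltax}) and $ae_0=be_0=e_0$, their left
sides are
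\begin{align*}
S(x)ab+a(1-e_0)x+a^2e_0x&=-Qxa+ax=0,\\
xS(b)+S(x)(1-e_0)+a^{-1}S(x)e_0&=x\bigl(S(b)-Qb^{-1}(1-e_0)-e_0\bigr)=0,
\end{align*}
where the last step uses $b(i)b(-i)=Q$ for $i\neq0$. The axioms (\ref{ant2})
say that $\Phi(i,-i,i)=Q^{-i}$ and $\Phi(-i,i,-i)=Q^{i}$. Both hold, as
$c(i,-i)=1$ for $i\ne0$.

A twist making the associator equal to $1$ would, modulo $(x)$, be a twist on
$R$ doing the same. This is impossible, since $\nu(\Phi_Q)=Q^{-1}\ne1$.
\end{proof}

\begin{remark}\label{same}
This is exactly the quasi-Hopf algebra of \cite{g}. There one starts with
$\Delta(x)=x\ot g+1\ot x$, where $g(i)=q^i$ on $\Z/n^2\Z$, and twists by
$J(i,j)=q^{-i(j-j')}$. The result has
$$u=q^j\,\frac{J(i+1,j)}{J(i,j)}=q^{j'},\qquad
v=\frac{J(i,j+1)}{J(i,j)}=Q^{-i\,c(j,1)},\qquad dJ=\Phi_Q.$$
In both constructions $\beta=1$, $\alpha$ is a function, and $S$ is the usual
antipode on functions. The second axiom in (\ref{ant1}) then determines
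$S(x)$, and (\ref{ant2}) forces $\alpha=a$.
\end{remark}

\subsection{}
Let $H=\bigoplus_{m\ge0}H[m]$ be a finite dimensional radically graded
quasi-Hopf algebra. This means that all the structure has degree $0$ and that
$\Rad(H)^m=\bigoplus_{l\ge m}H[l]$, so $H[0]$ and $H[1]$ generate $H$. Suppose
that $H[0]=(R,\Phi)$ for some associator $\Phi$, and that $H[1]$ is a free
left $R$-module of rank $1$.

The setting of \cite{g} includes two standard facts, which we prove in Lemma
\ref{setup} for completeness. First, there is $r\in G$ such that
$e_{i+r}y=ye_i$ for all $y\in H[1]$ and $i\in G$. Second,
$\zeta\mapsto\Phi_\zeta$ identifies the group of $n$-th roots of unity in $k$
with the group of associators modulo twists.

Assume that $r$ generates $G$ and that the class of $\Phi$ has order $n$. In
the notation of \cite{g}, where $\Ad(a)=Q^r$ on $H[1]$ and the associator is
our $\Phi_{Q^{-s}}$, this says that $r$ and $s$ are coprime to $n$.
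Renumbering the $e_i$ by an automorphism of $G$ makes $r=1$. A twist on $R$
then makes $\Phi=\Phi_Q$ for some $Q$ of order $n$. We call such an $H$
{\em normalized}; this is the case $r=1$, $s=-1$ to which \cite{g} reduces.

The second theorem of \cite{g} reads as follows.

\begin{theorem}\label{main2}
{\rm(i)} If $k$ has characteristic $0$ and $H$ is normalized, then
$H\cong A(q)$ for some root of unity $q\in k$ of order $n^2$.

{\rm(ii)} In any characteristic, no two of the $A(q)$ are isomorphic, or even
twist equivalent.
\end{theorem}

\begin{corollary}
Let $n$ be prime, let $k$ have characteristic $0$, and assume about $r$ and
$\Phi$ only that the class of $\Phi$ is nontrivial. Then $H$ is twist
equivalent to exactly one $A(q)$.
\end{corollary}

\begin{proof}
It suffices to exclude $r=0$. In that case $H$ is commutative. If $y$ spans
$e_0H[1]$, the counit axiom gives $(e_0\ot e_0)\Delta(y)=y\ot e_0+e_0\ot y$.
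Raise this to the least power $t\ge2$ for which $y^t=0$. In bidegree $(t-1,1)$
we get $t\,y^{t-1}\ot y=0$, a contradiction.
\end{proof}

\begin{remark}\label{charp}
Part (i) fails in characteristic $p>0$. By Lemma \ref{power} we then have
$(X+Y)^{pn^2}=x^{pn^2}\ot1+1\ot x^{pn^2}$. So the proof of Theorem \ref{main}
also works with the relation $x^{pn^2}=0$, and gives a normalized $H$ of
dimension $pn^3$.
\end{remark}

We turn to the proof of Theorem \ref{main2}. By (\ref{uv}), replacing $x$ by
$xw$, with $w\in R$ invertible, and twisting by $K\in R\ot R$ changes $u$ and
$v$ to
\begin{equation}\label{gauge}
u(i,j)\,\frac{w(i+j)}{w(i)}\,\frac{K(i+1,j)}{K(i,j)}
\qquad\text{and}\qquad
v(i,j)\,\frac{w(i+j)}{w(j)}\,\frac{K(i,j+1)}{K(i,j)}.
\end{equation}

\begin{proof}[Proof of {\rm(i)}]
Let $x$ be a free generator of $H[1]$. Then $e_{i+1}x=xe_i\ne0$, so
(\ref{uv})--(\ref{c3}) hold and $u(i,0)=v(0,j)=1$. Taking $i=-j$ and $l=0$ in
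(\ref{c3}) shows that $v(j,0)\ne0$. Replace $x$ by $xw$, where
$w(i):=v(i,0)^{-1}$. By (\ref{gauge}) we now have $v(i,0)=1$. So by Lemma
\ref{solve}, $\Delta(x)$ is given by (\ref{deltax}) for some $q$ of order
$n^2$.

By Lemma \ref{power}, $z:=x^{n^2}$ is primitive. If $z\ne0$, let $t\ge2$ be
minimal with $z^t=0$. Then $\Delta(z^t)$ has the nonzero bihomogeneous
component $t\,z^{t-1}\ot z$, which is absurd. So $z=0$, and we get a
surjection of quasi-bialgebras $A(q)\to H$.

The elements $x^me_i$ lie in distinct summands $H[m]e_i$ of $H$, so it remains
to see that they are nonzero for $m<n^2$. This is clear for $m=0$. For
$0<m<n^2$, since $XY=qYX$, the component of $\Delta(x^me_i)(e_i\ot e_0)$ in
bidegree $(m-1,1)$ is
$$(1+q+\dots+q^{m-1})\,YX^{m-1}(e_i\ot e_0).$$
As $u$ and $v$ vanish nowhere and $q^m\ne1$, this is a nonzero scalar times
$x^{m-1}e_i\ot xe_0$. Hence $x^me_i\ne0$ by induction.
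\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Suppose that $f$ is an isomorphism from $A(q_1)$ to the twist of $A(q_2)$ by
$K$. As in \cite{g}, take associated graded objects for the radical
filtration; this makes $f$ graded and replaces $K$ by its component in
$R\ot R$. On $R$, the map $f$ comes from an automorphism of $G$. This
automorphism fixes $1$, which is the only $i$ with $e_ixe_0\ne0$. So $f$ is
the identity on $R$, and $f(x)=xw$ with $w\in R$ invertible.

Thus the pairs $(u,v)$ of $A(q_1)$ and $A(q_2)$ are related by (\ref{gauge}).
That change multiplies $u(0,1)$ and $v(1,0)$ by the same number
$K(1,1)w(1)/w(0)$. Since $u(0,1)/v(1,0)=q$ in $A(q)$, we get $q_1=q_2$.
\end{proof}

We finish with the two facts which were used to normalize $H$.

\begin{lemma}\label{setup}
{\rm(a)} There is $r\in G$ such that $H[1]=\bigoplus_ie_{i+r}H[1]e_i$.

{\rm(b)} Every associator $\Phi$ on $R$ can be twisted to $\Phi_\zeta$ for a
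unique $\zeta\in k$ with $\zeta^n=1$.
\end{lemma}

\begin{proof}
(a) Let $\chi_l:H\to R\to k$ be evaluation at $l$, and consider the operators
$\xi_l:=(\chi_l\ot\id)\Delta$ of \cite{g}. They are graded algebra maps with
$\xi_l(e_i)=e_{i-l}$. They are injective, because by (\ref{coass}) the map
$\xi_{-l}\xi_l$ is conjugation by $\Phi(l,-l,\cdot)$. So if
$e_{i+r}H[1]e_i\ne0$ for one $i$, the same holds for all $i$. These $n$ spaces
exhaust $H[1]$, which has dimension $n$.

(b) Let $K(i,j):=\prod_{0\le t<j'}\Phi(i,t,1)^{-1}$. Then $K(i,1)=1$, so
$dK(i,j,1)=\Phi(i,j,1)^{-1}$ for $j\ne-1$. After twisting by $K$ we therefore
have $\Phi(i,j,1)=\lambda(i)^{c(j,1)}$ for some function $\lambda$. Put $m=1$
in (\ref{pent}) and multiply over all $l$. This gives
$\lambda(i)\lambda(j)=\lambda(i+j)$, so $\lambda(i)=\zeta^{-i}$ with
$\zeta^n=1$. Thus $\Phi$ and $\Phi_\zeta$ agree when the last argument is $0$
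or $1$. By (\ref{pent}) with $m=1$ and induction on $l$, they agree
everywhere. Finally, $\zeta=\nu(\Phi)^{-1}$ is unique.
\end{proof}

\end{document}
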